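\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Two-weight inequalities determine the singular integral]{Two-weight inequalities determine the singular integral, even for pairs of doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $1<p<\infty$, how the two-weight inequality $T_\sigma:L^p(\sigma)\to L^p(\omega)$ can depend on the kernel of a homogeneous Calder\'on-Zygmund operator $T$ on $\R^n$. Every lower semicontinuous seminorm on kernels is, up to the size of the kernel, equivalent to the two-weight norm for some pair of doubling weights satisfying $A_p$, with doubling constant as close as we like to that of Lebesgue measure. In particular, every closed space of kernels is exactly the set of bounded operators for such a pair. So the inequalities for finitely many operators imply the inequality for another one only if it is a linear combination of them.

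For general measures and kernels of any fractional order, we show that the only implications of this kind are those which come from linearity and positivity.

Finally, we solve the biLipschitz stability problem for these operators in dimensions $n\geq2$: a biLipschitz map preserves the two-weight inequality if and only if it is an affine symmetry of the operator. For the vector Riesz, Cauchy and Beurling transforms, these maps are the similarities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the classical theory of weights, it hardly matters which singular integral one studies. If one Riesz transform is bounded on $L^p(w)$, then $w\in A_p$, and so every Calder\'on-Zygmund operator is bounded on $L^p(w)$ \cite{CoFe}, \cite[Chapter V]{St}. The same holds for pairs of $A_\infty$ weights \cite{Neu,HyLa}. Tolsa proved a deep analogue for a single nonatomic measure $\mu$ in the plane: if the Cauchy transform is bounded on $L^2(\mu)$, then so are all singular integrals with smooth odd kernels of the same order \cite{To1}, and this property of $\mu$ survives biLipschitz maps \cite{To2}.

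For the two-weight inequality
\[
\|T_\sigma f\|_{L^p(\omega)}\leq\mathfrak N_{T,p}(\sigma,\omega)\|f\|_{L^p(\sigma)}\,,\qquad T_\sigma f\equiv T(f\sigma)\,,
\]
the known real variable characterizations are $T1$ theorems. They combine Muckenhoupt and testing conditions, the simplest of which are the finiteness of
\[
A_p(\sigma,\omega)\equiv\sup_Q\Big(\frac{|Q|_\sigma}{|Q|}\Big)^{\frac1{p'}}\Big(\frac{|Q|_\omega}{|Q|}\Big)^{\frac1p}\,,\qquad
\mathfrak T^{\operatorname{local}}_{T,p}(\sigma,\omega)\equiv\sup_Q\frac{\|\one_QT_\sigma\one_Q\|_{L^p(\omega)}}{|Q|_\sigma^{1/p}}\,.
\]
Such theorems hold for the Hilbert transform when $p=2$ \cite{LaSaShUr,Lac,Hyt}, and for vector Riesz transforms under doubling or geometric hypotheses \cite{LaWi,SaWi,LiShSaWi}. Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero \cite{AlLuSaUr2} showed that when $p\neq2$ these scalar conditions are insufficient, even for doubling measures.

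Every one of these characterizations mentions the operator, and it is natural to ask whether it must. Does the vector Riesz transform, or some larger finite family, control all the other operators, at least for doubling measures? And which changes of variable preserve a two-weight inequality? The second question is the stability problem of \cite{AlLuSaUr1}. We answer the first for homogeneous kernels, and the second for such kernels in dimensions $n\ge2$.

For a real Lipschitz function $\Omega$ on $S^{n-1}$ and $0\leq\lambda<n$, put
\[
\|\Omega\|\equiv\|\Omega\|_\infty+\operatorname{Lip}(\Omega)\,,\qquad K^\lambda_\Omega(x)\equiv\Omega(x/|x|)\,|x|^{\lambda-n}\,,
\]
and let $T_\Omega^\lambda$ be convolution with $K_\Omega^\lambda$. We omit $\lambda$ when it is $0$. Let $\mathcal K$ be the space of those $\Omega$ with mean zero. A complex or vector-valued operator is identified with the real span of its components. Norms and testing constants are taken uniformly over smooth truncations; see Section \ref{sub:norm}. A weight $w$ is \emph{$\tau$-doubling} if $|Q|_w\leq(1+\tau)|Q'|_w$ whenever the cubes $Q,Q'$ have equal sidelength and their closures meet. Its doubling constant is then at most $2^n(1+\tau)$.

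For any pair of measures, $\Omega\mapsto\mathfrak N_{T_\Omega,p}(\sigma,\omega)$ is a supremum of seminorms that are continuous for uniform convergence. It is therefore a seminorm with values in $[0,\infty]$, lower semicontinuous for uniform convergence. Our main theorem says that there is no other constraint.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $1<p<\infty$ and $\tau>0$. Let $\mathcal S:\mathcal K\to[0,\infty]$ be any seminorm that is lower semicontinuous for uniform convergence. There exist $\tau$-doubling weights $\sigma,\omega$ on $\R^n$ with $A_p(\sigma,\omega)\lesssim1$ such that, for every $\Omega\in\mathcal K$,
\[
\mathfrak N_{T_\Omega,p}(\sigma,\omega)+\|\Omega\|\approx\mathfrak T^{\operatorname{local}}_{T_\Omega,p}(\sigma,\omega)+\|\Omega\|\approx\mathcal S(\Omega)+\|\Omega\|\,.
\]
The implicit constants depend only on $n$ and $p$.
\end{theorem}

Taking $\mathcal S=0$ on a subspace and $\mathcal S=\infty$ off it gives the following.

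\begin{corollary}\label{cor:main}
Let $1<p<\infty$, $\tau>0$, and let $\mathcal V$ be a subspace of $\mathcal K$ that is closed in $\mathcal K$ for uniform convergence. There is a pair of $\tau$-doubling weights with $A_p(\sigma,\omega)\lesssim1$ for which
\[
\mathfrak N_{T_\Omega,p}(\sigma,\omega)<\infty\iff\Omega\in\mathcal V\,.
\]
In particular, the two-weight inequalities for $T_{\Omega_1},\dots,T_{\Omega_m}$ imply the one for $T_\Omega$, on all pairs of doubling measures, if and only if $\Omega$ is a linear combination of $\Omega_1,\dots,\Omega_m$.
\end{corollary}

Thus the class of its weights determines an operator up to a scalar, and when $n\geq2$ no finite family of these operators controls the rest. In the plane there is a doubling pair for which $R_1$ and $R_2$ are bounded while the Beurling transform $\mathcal B$ is not, and another for which the reverse is true. Given any set $X$ of positive integers, there is a doubling pair for which $\mathcal B^k$ is bounded exactly when $k\in X$. All of this is new already for $p=2$.

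\begin{remark}
The operators outside $\mathcal V$ can be made to fail even the weak type inequality. Indeed, weak type $(p,p)$ implies the testing condition for the adjoint. So it suffices to apply Theorem \ref{thm:main} with the exponent $p'$ and the reflected kernels, and then to interchange $\sigma$ and $\omega$.
\end{remark}

The closest earlier result is in \cite{AlLuSaUr1}. There, for $p=2$, doubling pairs are constructed for which one iterated Riesz transform of odd order has large norm while the others of that order do not. The weights depend on one variable, as they do in \cite{AlLuSaUr2}, and the operators that stay bounded have symbols vanishing in that direction. This device cannot keep an elliptic operator, such as the vector Riesz transform, bounded. When $n=1$ and $\mathcal V=\{0\}$, Corollary \ref{cor:main} reduces to examples of the kind given in \cite{NaVo,KaTr}.

For general measures we can treat every order $\lambda$, and kernels without cancellation. Positivity now gives further implications, and these turn out to be the only ones.

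\begin{theorem}\label{thm:general}
Let $1<p<\infty$, $0\leq\lambda<n$, and let $\mathcal V$ be a finite-dimensional space of real Lipschitz functions on $S^{n-1}$. For a real Lipschitz function $\Omega$, the following are equivalent.
\begin{enumerate}
\item $T^\lambda_\Omega$ is bounded for every pair of locally finite measures for which all $T^\lambda_{\Omega'}$, $\Omega'\in\mathcal V$, are bounded.
\item There exist $\Omega_-,\Omega_+\in\mathcal V$ with $\Omega_-\leq\Omega\leq\Omega_+$.
\end{enumerate}
Moreover, there is a single pair of finite measures for which $T^\lambda_\Omega$ is bounded exactly when (2) holds.
\end{theorem}

Say that $\mathcal V$ is \emph{cancellative} if its only nonnegative element is $0$, as is the case when $\mathcal V\subset\mathcal K$. Then (2) just says that $\Omega\in\mathcal V$. For instance, there is a pair of measures for which the Cauchy transform is bounded and no other homogeneous Lipschitz kernel of that order is, apart from linear combinations of its real and imaginary parts. So Tolsa's theorem \cite{To1} has no two-weight analogue.

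We turn to stability. A biLipschitz map $\Phi$ of $\R^n$ \emph{preserves the two-weight inequality for $\mathcal V$} on a class of pairs if, whenever all $T^\lambda_\Omega$ with $\Omega\in\mathcal V$ are bounded for a pair $(\sigma,\omega)$ in the class, they are also bounded for the pushforwards $(\Phi_*\sigma,\Phi_*\omega)$. For $p=2$, it was shown in \cite{AlLuSaUr1} that Riesz transforms are biLipschitz unstable on general measures, and that iterated Riesz transforms of odd order are unstable on doubling measures under almost every rotation. Even kernels and the vector Riesz transform on doubling measures were not treated, and the preserving maps were not identified.

\begin{theorem}\label{thm:stability}
Let $n\geq2$, $1<p<\infty$, $0\leq\lambda<n$, and let $\mathcal V\neq\{0\}$ be finite-dimensional and cancellative. A biLipschitz map $\Phi$ of $\R^n$ preserves the two-weight inequality for $\mathcal V$ on all pairs of measures if and only if $\Phi(x)=Ax+x_1$, where $A$ is linear and the space $\{K^\lambda_\Omega:\Omega\in\mathcal V\}$ is invariant under composition with $A$.

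If $\lambda=0$ and $\mathcal V\subset\mathcal K$, the same characterization holds on the class of $\tau$-doubling pairs, for each $\tau>0$.
\end{theorem}

If $\mathcal V$ is invariant under $O(n)$, as for the vector Riesz, Cauchy and Beurling transforms, these maps are precisely the similarities. When $\lambda>0$, the measures we construct are not doubling, and we make no claim about doubling measures in that case.

The idea behind all three theorems is to repeat one configuration along $N$ nested generations, with $\sigma$ keeping its mass and $\omega$ spending a fraction $\frac1N$ of its allowance in each generation. Since a function cannot oscillate in many generations at once, the operator norm for large $N$ only sees the action of $T$ on the configuration itself. Section \ref{section:general} carries this out for point masses and proves Theorem \ref{thm:general}. The proof of Theorem \ref{thm:main} runs as follows:
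\begin{itemize}
\item in Section \ref{section:model}, given a linear functional $\mu$ on kernels, we build two martingales with small steps. Under the measure given by the second, the transform of the first by $T_\Omega$ has drift $\mu(\Omega)$ and bounded fluctuations.
\item in Section \ref{section:remodeling}, we remodel these martingales into a pair of weights on a cube.
\item in Section \ref{section:cascade}, we repeat this pair along $N$ generations and compute the norm of every $T_\Omega$ directly. No $T1$ theorem is used, which is why all $p$ are covered.
\item in Section \ref{section:main}, we place countably many such blocks near the origin, and check doubling and $A_p$.
\end{itemize}
Theorem \ref{thm:stability} follows in Section \ref{section:stability} by blowing up $\Phi$ and applying Liouville's theorem.

Remodeling is due to Bourgain \cite{Bo} and Nazarov \cite{NaVo}, and the use of small steps to control the doubling constant is from \cite{NaVo,KaTr}. Cascades in which one measure keeps its mass while the other lives in the gaps appear in \cite{LaSaUr,ReTh,ReSc,CrSo}. What we add is the prescribed drift, and the averaging over generations, which gives matching upper and lower bounds for all kernels at once.

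\section{Preliminaries}

\subsection{Notation and implicit constants}
Cubes are half-open and axis-parallel, $\ell(Q)$ is the sidelength of $Q$, $x_Q$ is its center, and $aQ$ is the concentric dilate. We write $Q_0\equiv[0,1)^n$, $E_Q$ for the Lebesgue average over $Q$, and $E_Q^\sigma$ for the $\sigma$-average. Given a function $g$, we let $g^Q$ be its transplant by the translation and positive dilation taking $Q_0$ onto $Q$. We put $s\equiv n-\lambda$, and $\mu(\Omega)\equiv\int\Omega\,d\mu$ for a measure $\mu$ on $S^{n-1}$. The constants $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $n$ and $p$. Any further dependence is indicated.

\subsection{Truncations and the norm inequality}\label{sub:norm}
Fix once and for all a radially nonincreasing $\zeta\in C_c^\infty(\R^n)$ equal to $1$ near $0$, and put $\eta_{\delta,R}\equiv\zeta(\cdot/R)-\zeta(\cdot/\delta)$ for $0<\delta<R$, so that $0\leq\eta_{\delta,R}\leq1$. For a bounded kernel $k(x,y)$, let $\|k\|_{\sigma,\omega}$ be the $L^p(\sigma)\to L^p(\omega)$ norm of $f\mapsto\int k(\cdot,y)f(y)\,d\sigma(y)$, on bounded complex functions with compact support. Then
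\[
\mathfrak N_{T^\lambda_\Omega,p}(\sigma,\omega)\equiv\sup_{\delta,R}\big\|(\eta_{\delta,R}K^\lambda_\Omega)(x-y)\big\|_{\sigma,\omega}\,,
\]
and the testing constant is likewise a supremum over $\delta,R$. Note that $\|k\|_{\sigma,\omega}$ increases with $\sigma$ and $\omega$.

For $\Omega\in\mathcal K$, the truncations are bounded on unweighted $L^p$ by $C\|\Omega\|$, and converge strongly to the principal value operator, which we also call $T_\Omega$. We will often use that
\begin{equation}\label{eq:smooth}
|K_\Omega(x-y)-K_\Omega(x)|\lesssim\|\Omega\|\,|y|\,|x|^{-n-1}\qquad\text{for }|y|\leq|x|/2\,.
\end{equation}
The following lemma rests on the Schur multiplier argument of Liaw and Treil \cite{LiTr}.

\begin{lemma}\label{lem:trunc}
Let $A$ be an invertible linear map.
\begin{enumerate}
\item We have $\|\eta_{\delta,R}(A(x-y))k(x,y)\|_{\sigma,\omega}\lesssim\|k\|_{\sigma,\omega}$.
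\item Replacing $\eta_{\delta,R}$ by $\eta_{\delta,R}\circ A$ changes $\mathfrak N_{T^\lambda_\Omega,p}$ by at most a constant factor.
\item Let $\Omega\in\mathcal K$, let $\omega$ be a bounded weight, and let $\sigma$ be a weight that is bounded on compact subsets of $\R^n\setminus\{0\}$. If $\|T_\Omega(f\sigma)\|_{L^p(\omega)}\leq\Gamma\|f\|_{L^p(\sigma)}$ for all bounded $f$ with compact support in $\R^n\setminus\{0\}$, then $\mathfrak N_{T_\Omega,p}(\sigma,\omega)\lesssim\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta=\eta_{\delta,R}\circ A$ we have $\eta(x-y)=\int\widehat\eta(\xi)e^{2\pi i\xi\cdot x}e^{-2\pi i\xi\cdot y}d\xi$ with $\|\widehat\eta\|_1\leq2\|\widehat\zeta\|_1$. So (1) follows from Minkowski's inequality. Each cutoff in either family is unchanged on multiplying by a sufficiently wide cutoff from the other, which gives (2). In the same way, a given truncation is an average of modulations of any much wider truncation, and hence, in the strong $L^p(dx)$ limit, of $T_\Omega$. This gives (3) for $f$ vanishing near $0$, and the general case follows by approximation.
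\end{proof}

For Theorem \ref{thm:stability}, we will need to know that our pairs fail the norm inequality at arbitrarily small scales.

\begin{definition}\label{def:recurrent}
A pair $(\sigma,\omega)$ \emph{contains} a pair $(\sigma',\omega')$ of finite compactly supported measures \emph{at small scales} if there are arbitrarily small $r>0$ such that, for all Borel sets $E$,
\[
|\{rx:x\in E\}|_\sigma\geq r^s|E|_{\sigma'}\,,\qquad|\{rx:x\in E\}|_\omega\geq r^s|E|_{\omega'}\,.
\]
It is \emph{recurrent} for a class of kernels if, for each $\Omega$ in the class with $\mathfrak N_{T^\lambda_\Omega,p}(\sigma,\omega)=\infty$, it contains at small scales pairs for which the norm of $T^\lambda_\Omega$ is arbitrarily large.
\end{definition}

\subsection{Seminorms and martingales}

\begin{lemma}\label{lem:sup}
For every nonempty set $\mathcal P$ of finite signed measures on $S^{n-1}$, there is a sequence $\mu_i\in\mathcal P$ with $\sup_i|\mu_i(\Omega)|=\sup_{\mu\in\mathcal P}|\mu(\Omega)|$ for all continuous $\Omega$. Every seminorm $\mathcal S$ as in Theorem \ref{thm:main} has the form $\sup_i|\mu_i(\Omega)|$.
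\end{lemma}

\begin{proof}
For each rational $q$, the union of the open sets $\{\Omega:|\mu(\Omega)|>q\}$ is a countable union of them, since $C(S^{n-1})$ is separable. This proves the first claim. The set $\{\mathcal S\leq1\}$ is convex, symmetric and uniformly closed in $\mathcal K$. By the Hahn-Banach and Riesz representation theorems, $\mathcal S$ is therefore the supremum of $|\mu(\cdot)|$ over the measures $\mu$ with $|\mu(\cdot)|\leq\mathcal S$ on $\mathcal K$.
\end{proof}

We use two of Burkholder's inequalities \cite{Bu}. For a martingale with differences $d_j$, we have $\|\sum d_j\|_p\approx\|(\sum|d_j|^2)^{1/2}\|_p$. For $2\leq q<\infty$, we have $\|(\sum\mathbb E_{j-1}|d_j|^2)^{1/2}\|_q\leq C_q\|\sum d_j\|_q$. The first of these, together with H\"older's inequality in $j$ when $p<2$, shows that every martingale $f_0,\dots,f_{N+1}$ satisfies
\begin{equation}\label{eq:average}
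\Big(\frac1N\sum_{j=0}^N\|f_{j+1}-f_j\|_p^p\Big)^{\frac1p}\lesssim N^{-\gamma}\|f_{N+1}\|_p\,,\qquad\gamma\equiv\min\Big\{\frac1p,\frac14\Big\}\,.
\end{equation}

\subsection{Flat weights}
A weight $w$ is \emph{$\epsilon$-flat} if $E_Qw\leq(1+\epsilon)E_{Q'}w$ whenever $Q,Q'$ are contained in a cube $R$ and have sidelengths at least $\ell(R)/10$.

\begin{lemma}\label{lem:radial}
If $0<\epsilon\leq\frac12$ and $|\log w(x)-\log w(y)|\leq\epsilon\big|\log|x|-\log|y|\big|$ for all $x,y\neq0$, then $w$ is $C\epsilon$-flat.
\end{lemma}

\begin{proof}
The weight is radial. Let $\varrho\equiv\sup_R|x|$, and let $w_\varrho$ be the value of $w$ at radius $\varrho$. On $R$ we have $(|x|/\varrho)^\epsilon\leq w(x)/w_\varrho\leq(\varrho/|x|)^\epsilon$. For $Q$ as in the definition, $E_Q(\varrho/|x|)^{1/2}\leq C$. So Jensen's inequality gives $C^{-2\epsilon}\leq E_Qw/w_\varrho\leq C^{2\epsilon}$.
\end{proof}

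\section{Proof of Theorem \ref{thm:general}}\label{section:general}

\begin{lemma}\label{lem:tree}
Let $\nu$ be a finite positive measure on $S^{n-1}$. There are measures $\sigma,\omega$ with disjoint finite supports in $\{|x|\leq2\}$ such that, for every Lipschitz $\Omega$, the norm of the untruncated operator $(T^\lambda_\Omega)_\sigma:L^p(\sigma)\to L^p(\omega)$ differs from $|\nu(\Omega)|$ by at most $3\|\Omega\|$.
\end{lemma}

\begin{proof}
We may assume $\nu\neq0$. Changing $\nu(\Omega)$ by at most $\|\Omega\|$, we may also assume that $\nu=B\sum_im_i\delta_{\theta_i}$, where the $\theta_i$ are finitely many distinct points, $m_i>0$ and $\sum m_i=1$. Let $N$ be large and $\rho$ small. For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ in the indices $i$, of length $|\alpha|=k\geq0$, put
\[
z_\alpha\equiv-\sum_{j\leq k}\rho^{j-1}\theta_{\alpha_j}\,,\qquad m_\alpha\equiv\prod_{j\leq k}m_{\alpha_j}\,.
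\]
The points $z_\alpha$, $|\alpha|\le N$, are distinct when $\rho$ is small. Define
\[
\sigma\equiv\sum_{|\beta|=N}m_\beta\delta_{z_\beta}\,,\qquad\omega\equiv\frac{B^p}N\sum_{|\alpha|<N}m_\alpha^{1-p}\rho^{sp|\alpha|}\delta_{z_\alpha}\,.
\]
The norm in question is the norm of the map
\[
f\mapsto\Big(\frac B{m_\alpha}\sum_{|\beta|=N}\rho^{s|\alpha|}K^\lambda_\Omega(z_\alpha-z_\beta)f(\beta)m_\beta\Big)_{|\alpha|<N}
\]
from $\ell^p(m_\beta)$ to $\ell^p(m_\alpha/N)$, and these spaces do not depend on $\rho$.

Let $\rho\to0$. If $\beta$ begins with $\alpha i$, then $z_\alpha-z_\beta=\rho^{|\alpha|}(\theta_i+O(\rho))$, so $\rho^{s|\alpha|}K^\lambda_\Omega(z_\alpha-z_\beta)\to\Omega(\theta_i)$. If $\beta$ does not begin with $\alpha$, then $|z_\alpha-z_\beta|\geq c_\nu\rho^{|\alpha|-1}$, and the limit is $0$. Both limits are uniform for $\|\Omega\|\leq1$. Write $f_\alpha$ for the average of $f$ over the words beginning with $\alpha$. The limiting map sends $f$ to
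\[
B\sum_im_i\Omega(\theta_i)f_{\alpha i}=\nu(\Omega)f_\alpha+B\sum_im_i\Omega(\theta_i)(f_{\alpha i}-f_\alpha)\,.
\]
The first term defines a map of norm exactly $|\nu(\Omega)|$, attained at $f=1$. By Jensen's inequality and \eqref{eq:average}, the second has norm at most $CBN^{-\gamma}\|\Omega\|$. Choose $N$ so that this is at most $\|\Omega\|$, and then choose $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If (2) holds, each truncated kernel of $T^\lambda_{\Omega-\Omega_-}$ is nonnegative and bounded by that of $T^\lambda_{\Omega_+-\Omega_-}$, so (1) holds. It remains to construct the pair in the last sentence of the theorem. Let $\Omega_1,\dots,\Omega_m$ span $\mathcal V$, and put
\[
\mathcal S(\Omega)\equiv\sup\big\{|\nu(\Omega)|:\nu\geq0\,,\ \max_j|\nu(\Omega_j)|\leq1\big\}\,.
\]
Clearly (2) implies $\mathcal S(\Omega)<\infty$. Conversely, if $\mathcal S(\Omega)=\Gamma<\infty$, then $|\nu(\Omega)|\leq\Gamma\max_j|\nu(\Omega_j)|$ for all $\nu\geq0$. Hence
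\[
\max_\nu\min_{\sum|c_j|\leq\Gamma}\nu\Big(\Omega-\sum c_j\Omega_j\Big)\leq0\,,
\]
where $\nu$ runs over the probability measures. The minimax theorem gives $\Omega_+\in\mathcal V$ with $\Omega\leq\Omega_+$, and the same argument for $-\Omega$ gives $\Omega_-$.

By Lemma \ref{lem:sup}, $\mathcal S(\Omega)=\sup_i|\nu_i(\Omega)|$ with $\nu_i\geq0$. Let $(\sigma^i,\omega^i)$ be the pair that Lemma \ref{lem:tree} assigns to $\nu_i$, and re-index so that each of these pairs occurs infinitely often. Push $(\sigma^i,\omega^i)$ forward by $x\mapsto r_i(x+4e_1)$ and multiply both measures by $r_i^s$, which does not change the norm. Let $(\sigma,\omega)$ be the sum of these blocks, where $r_{i+1}\leq r_i/6$.

If $i<j$, blocks $i$ and $j$ are at distance at least $r_i$. By H\"older's inequality, the part of any truncation acting from one to the other has norm at most $C_{i,j}(r_j/r_i)^{s\min\{1/p,1/p'\}}\|\Omega\|$, where $C_{i,j}$ depends only on the masses of the original pairs. Choose the $r_j$ inductively so that this is at most $2^{-i-j}\|\Omega\|$, and so that both measures are finite. On each block the untruncated operator agrees with a wide truncation, and by Lemma \ref{lem:trunc} it controls all the truncations. Therefore
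\[
\mathfrak N_{T^\lambda_\Omega,p}(\sigma,\omega)+\|\Omega\|\approx\mathcal S(\Omega)+\|\Omega\|\,.
\]
This proves the theorem. Since each block recurs, the pair is recurrent for the class of all Lipschitz $\Omega$.
\end{proof}

\section{A pair of martingales with prescribed drift}\label{section:model}

In Sections \ref{section:model}--\ref{section:main} we have $\lambda=0$, $\Omega\in\mathcal K$ and $T=T_\Omega$. Fix $\epsilon\in(0,\frac1{10})$, which will depend only on $n$, $p$ and $\tau$. Until Section \ref{section:main}, we also fix a finite signed measure $\mu$ on $S^{n-1}$.

A \emph{profile} is a real function $\phi\in C_c^\infty((0,1)^n)$ with integral zero. By \eqref{eq:smooth}, applied to $\phi$ and its derivatives,
\begin{equation}\label{eq:decay}
|T\phi(x)|+|\nabla T\phi(x)|\leq C_\phi\|\Omega\|(1+|x|)^{-n-1}\,.
\end{equation}
So $\widetilde T\phi\equiv\sum_{z\in\mathbb Z^n}T\phi(\cdot-z)$ is a function on $\mathbb T^n=\R^n/\mathbb Z^n$ with $C^1$ norm at most $C_\phi\|\Omega\|$. Its mean is $\int_{\R^n}T\phi=0$, because the symbol of $T$ is bounded and $\widehat\phi(0)=0$.

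\begin{lemma}\label{lem:profiles}
There are profiles $\phi,\psi$ with disjoint supports and $|\psi|\leq\epsilon$ such that $\beta(\Omega)\equiv\int_{Q_0}\psi\,\widetilde T\phi$ satisfies $|\beta(\Omega)-\mu(\Omega)|\leq\|\Omega\|$ for all $\Omega\in\mathcal K$.
\end{lemma}

\begin{proof}
Subtracting a multiple of surface measure, we may assume that $\mu$ has total mass zero. The integral $\int K_\Omega(x-y)\,d\mu(x)$ equals $\mu(\Omega)$ at $y=0$, and tends to $0$ as $|y|\to\infty$, uniformly for $\|\Omega\|\leq1$. Take $|y|$ large, and let $\phi^0$ and $\psi^0$ be mollifications of $\delta_0-\delta_y$ and $\mu$ at a small scale. They have integral zero and disjoint supports, and by \eqref{eq:smooth} we can arrange that $|\int\psi^0\,T\phi^0-\mu(\Omega)|\leq\frac12\|\Omega\|$.

For small $r$, the functions $\phi(x)\equiv\phi^0((x-x_{Q_0})/r)$ and $\psi(x)\equiv r^{-n}\psi^0((x-x_{Q_0})/r)$ are profiles, and $\int\psi\,T\phi=\int\psi^0\,T\phi^0$. The terms of $\widetilde T\phi$ with $z\neq0$ contribute at most $C_{\phi^0}\|\psi^0\|_1r^{n+1}\|\Omega\|$ to $\beta(\Omega)$, which is less than $\frac12\|\Omega\|$ if $r$ is small. Finally, replace $(\phi,\psi)$ by $(a\phi,\psi/a)$ with $a$ large.
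\end{proof}

Fix also a profile $\phi_*$ with $\|\phi_*\|_\infty=1$, depending only on $n$. For an integer $L\geq\|\phi\|_\infty/\epsilon$, set
\[
(\phi_j,\psi_j)\equiv(\phi/L,\psi)\ \text{ for }j\leq L\,,\qquad(\phi_j,\psi_j)\equiv(\epsilon\phi_*,0)\ \text{ for }j>L\,.
\]
We regard these as functions on $\mathbb T^n$. Let $\theta_1,\theta_2,\dots$ be independent and uniform on $\mathbb T^n$, with law $\mathbb P$, and let $\mathbb E_j$ denote conditional expectation given $\theta_1,\dots,\theta_j$. For a parameter $t\in[0,1]$, define $U_0\equiv1$ and
\begin{align*}
a_j&\equiv tU_{j-1}(2-U_{j-1})\,,&U_j&\equiv U_{j-1}+a_j\phi_j(\theta_j)\,,&H_j&\equiv\sum_{i\leq j}a_i\widetilde T\phi_i(\theta_i)\,,\\
\Psi_j&\equiv\prod_{i\leq j}(1+t\psi_i(\theta_i))\,,&W_j&\equiv\Psi_j(2-U_j)\,,&V_j&\equiv(1-2^{-p})W_j+2^{-p}U_j\,.
\end{align*}
Here $U$ and $V$ model the two weights, and $H$ models $T$ applied to the first. Since $\phi_j\psi_j=0$,
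\[
U_j=U_{j-1}\big(1+t(2-U_{j-1})\phi_j\big)\,,\qquad W_j=W_{j-1}\big(1+t\psi_j-tU_{j-1}\phi_j\big)\,.
\]
Thus $U_j$, $W_j$ and $V_j$ are positive martingales starting at $1$. With $B\equiv4(1+\epsilon)^L$,
\begin{equation}\label{eq:steps}
U_j<2\,,\qquad W_j,V_j\leq\frac B2\,,\qquad\Big|\frac{U_j}{U_{j-1}}-1\Big|\leq2\epsilon\,,\qquad\Big|\frac{V_j}{V_{j-1}}-1\Big|\leq2\epsilon\,.
\end{equation}
When $t=0$, we have $U_j=V_j=1$ and $H_j=0$. When $t=1$, the boundedness of $U_j$ gives $\sum\mathbb Ea_j^2<\infty$. So $U_j$ converges almost surely to a variable with values in $\{0,2\}$, and each value has probability $\frac12$.

\begin{proposition}\label{prop:drift}
If $L$ is large enough, depending on $\phi$ and $\psi$, then for all $m\geq L$, $t\in[0,1]$ and $\Omega\in\mathcal K$,
\[
\Big|\big(\mathbb E|H_m|^pW_m\big)^{1/p}-t^2|\mu(\Omega)|\Big|\lesssim\|\Omega\|\,.
\]
\end{proposition}

\begin{proof}
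Assume $\|\Omega\|=1$, write $\beta=\beta(\Omega)$, and let $\mathbb Q\equiv\Psi_L\mathbb P$. Since $\mathbb EW_m=1$ and $W_m\leq2\Psi_L$, it suffices by Lemma \ref{lem:profiles} to show that $\|H_m-t^2\beta\|_{L^p(\mathbb Q)}\lesssim1$.

Under $\mathbb Q$ the $\theta_j$ are independent with densities $1+t\psi_j$. So $U_j$ is still a martingale, while $\widetilde T\phi(\theta_j)$ has mean $t\beta$ for $j\leq L$. Using $a_j=t-t(U_{j-1}-1)^2$, we write
\[
H_m-t^2\beta=\frac1L\sum_{j\leq L}a_j\big(\widetilde T\phi(\theta_j)-t\beta\big)-\frac{t^2\beta}L\sum_{j\leq L}(U_{j-1}-1)^2+\epsilon\sum_{L<j\leq m}a_j\widetilde T\phi_*(\theta_j)\equiv I+II+III\,.
\]
Both $I$ and $U_j-1$, for $j\leq L$, are sums of at most $L$ martingale differences bounded by $C_{\phi,\psi}/L$. By Burkholder's inequality, and since $|U_j-1|\leq1$, the norms of $I$ and $II$ are at most $C_{\phi,\psi}L^{-1/2}$. This is at most $1$ for large $L$.

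The term $III$ is a martingale whose square function is $\lesssim(\epsilon^2\sum_{j>L}a_j^2)^{1/2}$. For $j>L$, the conditional variance of $U_j-U_{j-1}$ under $\mathbb Q$ is $\epsilon^2a_j^2\|\phi_*\|_2^2$. As $U$ is bounded, the second Burkholder inequality with $q=\max\{p,2\}$ gives $\|III\|_{L^p(\mathbb Q)}\lesssim1$.
\end{proof}

We fix such an $L$. It is important that $B$ is now fixed too, and does not depend on $m$.

\section{Remodeling the martingales into weights on a cube}\label{section:remodeling}

Put $D\equiv10\sqrt n/\epsilon$. If a weight $u$ equals $1$ off $Q_0$, its \emph{tilings} are the weights $1+\sum_{z\in Z}(u-1)(\cdot-z)$ with $Z\subset\mathbb Z^n$.

\begin{proposition}\label{prop:generator}
For every $\kappa\in(0,1)$ there exist weights $u,v$ on $\R^n$, a number $b\in[\frac32,3]$, and a family $\mathcal G_1$ of dyadic cubes with common sidelength $\rho$ and union $G_1$, with the following properties.
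\begin{enumerate}
\item\label{g:size} We have $u=v=1$ off $Q_0$, $\int_{Q_0}u=\int_{Q_0}v=1$, $u\leq b$ and $v\leq B$.
\item\label{g:children} If $P\in\mathcal G_1$, then $DP\subset Q_0$, and $u=b$, $v=b^{1-p}$ on $DP$. Also $1-\kappa\leq b|G_1|\leq1$.
\item\label{g:flat} All tilings of $u$ and of $v$ are $C\epsilon$-flat.
\item\label{g:tails} For all $\Omega\in\mathcal K$, we have $\sum_{z\in\mathbb Z^n\setminus\{0\}}\|T(u-1)\|_{L^p(Q_0+z)}\leq\kappa\|\Omega\|$.
\item\label{g:main} For all $\Omega\in\mathcal K$, we have $\|T(u-1)\|_{L^p(Q_0,v)}+\|\Omega\|\approx|\mu(\Omega)|+\|\Omega\|$.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. We assume $\|\Omega\|=1$.

\subsection{Substituting rapidly oscillating variables}
Let $\delta>0$ be small, depending on $\kappa$, $\epsilon$ and $B$. Choose $\chi\in C_c^\infty((0,1)^n)$ with $0\leq\chi\leq1$ and $|\{\chi=1\}|\geq1-\delta$. Choose $m\geq L$ so that $\mathbb P(U_m>2-\frac\delta2)\geq\frac12-\delta$ when $t=1$. For a large integer $M$ and a Lipschitz function $F(t,\theta_1,\dots,\theta_m)$, put
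\[
F^\#(x)\equiv F(\chi(x),Mx,M^2x,\dots,M^mx)\,.
\]
Below, $O_*(\cdot)$ allows constants depending on everything chosen so far, but not on $M$ or $\Omega$. Similarly, $o(1)$ tends to $0$ as $M\to\infty$, uniformly in $\Omega$.

If $0\leq j\leq m$ and $\ell(Q)\geq\frac1{10}M^{-j-1/2}$, then
\begin{equation}\label{eq:equi}
E_QF^\#=E_Q(\mathbb E_jF)^\#+O_*\big(M^{-1/2}\|F\|_{\operatorname{Lip}}\big)\,,
\end{equation}
where $\|F\|_{\operatorname{Lip}}$ includes the supremum norm. Indeed, for $i>j$, the function $\mathbb E_iF-\mathbb E_{i-1}F$ has mean zero in $\theta_i$. On a cell of the grid $M^{-i}\mathbb Z^n$, its other arguments vary by $O_*(M^{-1})$, so its average over the cell is $O_*(M^{-1}\|F\|_{\operatorname{Lip}})$. The cells meeting $\partial Q$ occupy a fraction $O_*(M^{-1/2})$ of $Q$. Summing in $i$ gives \eqref{eq:equi}.

\begin{lemma}\label{lem:flat}
For large $M$, all tilings of $U_m^\#$ and $V_m^\#$ are $6\epsilon$-flat.
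\end{lemma}

\begin{proof}
Passing to a tiling replaces $\chi$ by $\sum_{z\in Z}\chi(\cdot-z)$, which has the same Lipschitz bound. So \eqref{eq:equi} and the argument below are uniform in $Z$. Given a cube $R$, let $j\in\{0,\dots,m\}$ be the least index with $\ell(R)\geq M^{-j-1/2}$, and let $j=m$ if there is none. For $Q\subset R$ with $\ell(Q)\geq\ell(R)/10$, we have $E_QU_m^\#=E_QU_j^\#+o(1)$ by \eqref{eq:equi}.

If $j=0$, then $U_j=1$. If $j\geq1$, then $\ell(R)<M^{-j+1/2}$, so $U_{j-1}^\#$ varies by $o(1)$ on $R$. By \eqref{eq:steps}, $U_j/U_{j-1}\in[1-2\epsilon,1+2\epsilon]$, and all the $U_i$, $i\le m$, are bounded below independently of $M$. So any two such averages have ratio at most $\frac{1+2\epsilon}{1-2\epsilon}+o(1)\leq1+6\epsilon$. The same proof applies to $V$.
\end{proof}

\begin{lemma}\label{lem:homog}
For each fixed cube $R$, we have $\|T(U_m^\#-1)-H_m^\#\|_{L^p(R)}=o(1)$.
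\end{lemma}

\begin{proof}
We have $U_m^\#-1=\sum_ja_j^\#(x)\phi_j(M^jx)$ with $\phi_j$ periodic. The function $a_j^\#$ is supported in $Q_0$, is bounded by $1$, and has Lipschitz constant $O_*(M^{j-1})$. Let $P$ run over the cells of the grid $M^{-j}\mathbb Z^n$, and let $\phi_j^P$ be the transplant to $P$ of the compactly supported profile. The $j$th term differs from $\sum_Pa_j^\#(x_P)\phi_j^P$ by a function that is $O_*(M^{-1})$ and supported in $Q_0$. By the $L^p$ boundedness of $T$, this difference contributes $o(1)$. Since $\sum_PT\phi_j^P(x)=\widetilde T\phi_j(M^jx)$, \eqref{eq:decay} gives, for every $x$,
\[
\Big|\sum_Pa_j^\#(x_P)T\phi_j^P(x)-a_j^\#(x)\widetilde T\phi_j(M^jx)\Big|=O_*\Big(\sum_{z\in\mathbb Z^n}\frac{\min\{1,(1+|z|)/M\}}{(1+|z|)^{n+1}}\Big)=o(1)\,.\qedhere
\]
\end{proof}

\subsection{Making the weights constant where the first is largest}
The set $\mathcal O\equiv\{U_m^\#>2-\delta\}$ is open and contained in $Q_0$. By \eqref{eq:equi} with $Q=Q_0$ and $j=0$, both $\int_{Q_0}U_m^\#$ and $\int_{Q_0}V_m^\#$ equal $1+o(1)$. Applying \eqref{eq:equi} also to a Lipschitz function of $U_m$ that vanishes below $2-\delta$ and equals $1$ above $2-\frac\delta2$, we get, for large $M$,
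\[
\tfrac12-2\delta\leq|\mathcal O|\leq\tfrac12+\delta\,.
\]
The upper bound is Chebyshev's inequality.

Set $u=v=1$ off $Q_0$. On $Q_0$, define
\[
u\equiv\alpha\min\{U_m^\#,2-\delta\}\,,\qquad b\equiv\alpha(2-\delta)\,,\qquad v\equiv b^{1-p}\one_{\mathcal O}+\alpha'V_m^\#\one_{Q_0\setminus\mathcal O}\,,
\]
where $\alpha,\alpha'$ are chosen so that $\int_{Q_0}u=\int_{Q_0}v=1$. Then $|\alpha-1|+|b-2|\lesssim\delta$. On $\mathcal O$ we have $W_m^\#\leq B\delta$, and so $|V_m^\#-2^{1-p}|\lesssim B\delta$. It follows that $\int_{Q_0\setminus\mathcal O}V_m^\#$ and $1-b^{1-p}|\mathcal O|$ are both within $CB\delta$ of $1-2^{-p}$. Hence $|\alpha'-1|\lesssim B\delta$, and
\begin{equation}\label{eq:cleanup}
|u/U_m^\#-1|\lesssim\delta\,,\qquad|v/V_m^\#-1|\lesssim B\delta\,.
\end{equation}
For small $\delta$, this gives (\ref{g:size}), and with Lemma \ref{lem:flat} it gives (\ref{g:flat}).

Once $M$ is fixed, let $\mathcal G_1$ consist of the dyadic cubes $P$ of sidelength $\rho$ with $DP\subset\mathcal O$, where $\rho$ is so small that $|G_1|\geq|\mathcal O|-\delta$. Then $1-C\delta\leq b|G_1|\leq\int_{Q_0}u=1$, which gives (\ref{g:children}).

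Put $h\equiv T(u-1)$. By \eqref{eq:cleanup} and Lemma \ref{lem:homog}, for each fixed cube $R$,
\begin{equation}\label{eq:hH}
\|h-H_m^\#\|_{L^p(R)}\leq C\delta+o(1)\,.
\end{equation}
Now $H_m^\#$ vanishes off $Q_0$, so the terms in (\ref{g:tails}) with $|z|\leq\delta^{-1/(n+1)}$ sum to at most $C\delta^{1/(n+1)}+o(1)$. Since $u-1$ has integral zero, \eqref{eq:smooth} gives $|h(x)|\lesssim|x|^{-n-1}$ for large $|x|$. So the remaining terms also sum to at most $C\delta^{1/(n+1)}$. This proves (\ref{g:tails}).

Finally, $v\approx V_m^\#$ on $Q_0$, while $\frac12W_m\leq V_m\leq W_m+1$ and $\|h\|_p\lesssim1$. We use these facts, then \eqref{eq:hH} with $W_m\leq B$ and $\delta$ small, and then \eqref{eq:equi} for $F=|H_m|^pW_m$, to get
\[
1+\int_{Q_0}|h|^pv\approx1+\int_{Q_0}|h|^pW_m^\#\approx1+\int_{Q_0}|H_m^\#|^pW_m^\#\approx1+\int_{Q_0}\big(\mathbb E|H_m|^pW_m\big)\Big|_{t=\chi(x)}dx\,.
\]
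By Proposition \ref{prop:drift}, the right side is $\approx1+|\mu(\Omega)|^p$. This is (\ref{g:main}), and Proposition \ref{prop:generator} is proved.

\section{Averaging over generations}\label{section:cascade}

Fix an integer $N\geq B^{1/(p\gamma)}$, so that in particular $N\geq B$. Apply Proposition \ref{prop:generator} with $\kappa=\frac1{2N}$. Let $\mathcal G_0\equiv\{Q_0\}$, and let $\mathcal G_{k+1}$ consist of the transplants of the cubes of $\mathcal G_1$ into the cubes of $\mathcal G_k$. The cubes of $\mathcal G_k$ are dyadic with sidelength $\rho^k$, and we call their union $G_k$. Starting from $\sigma_0\equiv1$ and $\omega_0\equiv\frac1N$, define for $0\leq k<N$
\[
\sigma_{k+1}\equiv\sigma_k+b^k\sum_{Q\in\mathcal G_k}(u-1)^Q\,,\qquad\omega_{k+1}\equiv\omega_k+\frac{b^{k(1-p)}}N\sum_{Q\in\mathcal G_k}(v-1)^Q\,.
\]
The \emph{block} associated with $\mu$ is $(\sigma,\omega)\equiv(\sigma_N,\omega_N)$. By Proposition \ref{prop:generator}, for $Q\in\mathcal G_k$ and $0\leq k\leq N$,
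\begin{equation}\label{eq:stage}
\sigma_k=b^k\,,\quad\omega_k=\frac{b^{k(1-p)}}N\quad\text{on }DQ\,,\qquad|Q|_\sigma=|Q|_{\sigma_k}\,,\quad|Q|_\omega=|Q|_{\omega_k}\,.
\end{equation}
Partition $\R^n$ into the sets $\Gamma_{-1}\equiv\R^n\setminus Q_0$, $\Gamma_k\equiv G_k\setminus G_{k+1}$ for $0\leq k<N$, and $\Gamma_N\equiv G_N$. On $\Gamma_k$ we have $\omega\leq\frac BNb^{k(1-p)}$, and everywhere $\omega\leq\frac BN\leq1$.

\begin{proposition}\label{prop:block}
For all $\Omega\in\mathcal K$ and all bounded $f$ supported in $Q_0$,
\[
\|T(f\sigma)\|_{L^p(\omega)}\lesssim\big(|\mu(\Omega)|+\|\Omega\|\big)\|f\|_{L^p(\sigma)}\,,\qquad|\mu(\Omega)|\lesssim\|T(\one_{Q_0}\sigma)\|_{L^p(Q_0,\omega)}+\|\Omega\|\,.
\]
\end{proposition}

We normalize $\|\Omega\|=1$, put $h\equiv T(u-1)$, and begin with two lemmas.

\begin{lemma}\label{lem:offdiag}
Let $0\leq j\leq N$. If $g\in L^p$ is supported in $G_j$ and has integral zero on each cube of $\mathcal G_j$, then for $-1\leq k\leq N$,
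\[
\|Tg\|_{L^p(\Gamma_k,\omega)}\lesssim(B/N)^{1/p}\,b^{-|j-k|/p'}\,b^{-j/p'}\|g\|_p\,.
\]
\end{lemma}

\begin{proof}
The left side is at most $(B/N)^{1/p}b^{-k/p'}\|Tg\|_{L^p(\Gamma_k)}$. For $j\leq k+1$, the claim follows from the $L^p$ boundedness of $T$.

Let $j\geq k+2$. Since $DP\subset G_{k+1}$ for each $P\in\mathcal G_{k+2}$, the distance from $\Gamma_k$ to $G_j$ is at least $2\sqrt n\rho^{k+2}$. By \eqref{eq:smooth}, for $x\in\Gamma_k$,
\[
|Tg(x)|\lesssim\int_{|x-y|\geq\rho^{k+2}}\frac{\rho^j}{|x-y|^{n+1}}|g(y)|\,dy\,.
\]
So $\|Tg\|_{L^p(\Gamma_k)}\lesssim\rho^{j-k-2}\|g\|_p$. As $\rho\leq D^{-1}\leq b^{-2}$, this is $\lesssim b^{-2(j-k)/p'}\|g\|_p$, as required.
\end{proof}

\begin{lemma}\label{lem:sup_children}
We have $\sum_{P\in\mathcal G_1}|P|\,\|h\|_{L^\infty(P)}^p\lesssim1$. Moreover, $\Lambda\equiv\|h\|_{L^p(Q_0\setminus G_1,v)}$ satisfies $\Lambda+1\approx|\mu(\Omega)|+1$.
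\end{lemma}

\begin{proof}
Write $u-1=(b-1)\one_{DP}+g$, where $|g|\leq2$ and $g$ vanishes on $DP$. By \eqref{eq:smooth}, the oscillation of $Tg$ on $P$ is $\lesssim1$. Since $\Omega$ has mean zero, $|T\one_{DP}|\lesssim1$ on $P$. Hence $\|h\|_{L^\infty(P)}\lesssim E_P|h|+1$, and the first claim follows from $\|h\|_p\lesssim1$. The second follows from Proposition \ref{prop:generator}(\ref{g:main}), because $v\leq1$ on $G_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $\|f\|_{L^p(\sigma)}=1$, and write $c_Q\equiv E_Q^\sigma f$. For $0\leq j\leq N$, let $f_j$ equal $c_Q$ on each $Q\in\mathcal G_j$, and equal $f$ off $G_j$. Put $f_{N+1}\equiv f$ and $\sigma_{N+1}\equiv\sigma$. Then $(f_j)$ is a martingale on the probability space $(Q_0,\sigma)$, and
\begin{equation}\label{eq:jensen}
b^j\sum_{Q\in\mathcal G_j}|c_Q|^p|Q|=\sum_{Q\in\mathcal G_j}|c_Q|^p|Q|_\sigma\leq1\,.
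\end{equation}
Telescoping the products $f_j\sigma_j$ gives
\[
f\sigma=f_0+\sum_{j=0}^N\Delta_j+\sum_{j=0}^{N-1}\Pi_j\,,\qquad\Delta_j\equiv(f_{j+1}-f_j)\sigma_{j+1}\,,\qquad\Pi_j\equiv b^j\sum_{Q\in\mathcal G_j}c_Q(u-1)^Q\,.
\]
By \eqref{eq:stage}, both $\Delta_j$ and $\Pi_j$ are supported in $G_j$ and have integral zero on each cube of $\mathcal G_j$. We split
\[
T\Pi_j=Y_j+e_j\,,\qquad Y_j\equiv b^j\sum_{Q\in\mathcal G_j}c_Q\one_Qh^Q\,,\qquad e_j\equiv b^j\sum_{Q\in\mathcal G_j}c_Q\one_{Q^c}h^Q\,.
\]
The main term is $Y\equiv\sum_{k=0}^{N-1}\one_{\Gamma_k}Y_k$. Since $\omega=\frac1Nb^{k(1-p)}v^Q$ on $\Gamma_k\cap Q$ for $Q\in\mathcal G_k$,
\begin{equation}\label{eq:mainterm}
\|Y\|_{L^p(\omega)}^p=\frac{\Lambda^p}N\sum_{k=0}^{N-1}\sum_{Q\in\mathcal G_k}|c_Q|^p|Q|_\sigma\,.
\end{equation}
This is at most $\Lambda^p$. For $f=\one_{Q_0}$ it is at least $\frac12\Lambda^p$, because $|G_k|_\sigma=(b|G_1|)^k\geq(1-\frac1{2N})^N\geq\frac12$. As $Y$ is supported in $Q_0$, by Lemma \ref{lem:sup_children} it remains to show that $\|T(f\sigma)-Y\|_{L^p(\omega)}\lesssim1$. There are four terms.

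\textbf{The mean.} We have $\|Tf_0\|_{L^p(\omega)}\lesssim\|f_0\|_p\leq1$.

\textbf{The martingale differences.} Let $d_j\equiv\|f_{j+1}-f_j\|_{L^p(\sigma)}$. On $G_j$ we have $\sigma_{j+1}\leq b^{j+1}$, and $\int|f_{j+1}-f_j|^p\sigma_{j+1}=d_j^p$ by \eqref{eq:stage}. So $\|\Delta_j\|_p\lesssim b^{j/p'}d_j$. Lemma \ref{lem:offdiag}, Young's inequality on $\mathbb Z$ and \eqref{eq:average} give
\[
\Big\|\sum_jT\Delta_j\Big\|_{L^p(\omega)}\lesssim\Big(\frac BN\sum_k\Big(\sum_jb^{-|j-k|/p'}d_j\Big)^p\Big)^{\frac1p}\lesssim B^{1/p}N^{-\gamma}\leq1\,.
\]

\textbf{The tails.} The cubes of $\mathcal G_j$ lie in one grid. So Proposition \ref{prop:generator}(\ref{g:tails}), Young's inequality on $\mathbb Z^n$ and \eqref{eq:jensen} give $\|e_j\|_p\leq\kappa b^{j/p'}$. Thus
\[
\|e_j\|_{L^p(\Gamma_k,\omega)}\leq(B/N)^{1/p}\kappa\,b^{(j-k)/p'}\,.
\]
If $j>k$, then $e_j=T\Pi_j$ on $\Gamma_k$. Since $\|\Pi_j\|_p\lesssim b^{j/p'}$, Lemma \ref{lem:offdiag} also bounds this norm by $C(B/N)^{1/p}b^{-(j-k)/p'}$. Taking the geometric mean with exponents $\frac14$ and $\frac34$ when $j>k$, we get in all cases
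\[
\|e_j\|_{L^p(\Gamma_k,\omega)}\lesssim(B/N)^{1/p}\kappa^{1/4}b^{-|j-k|/(2p')}\,.
\]
Sum in $j$, and take the $\ell^p$ norm over the $N+2$ values of $k$. This gives $\|\sum_je_j\|_{L^p(\omega)}\lesssim B^{1/p}N^{-1/4}\leq1$.

\textbf{The earlier generations.} On $\Gamma_k$ we have $Y_j=0$ for $j>k$, so only $j<k$ remains. For $P\in\mathcal G_{j+1}$, \eqref{eq:stage} and $|G_1|\leq b^{-1}$ give
\[
|P\cap\Gamma_k|_\omega\leq|P\cap G_k|_\omega\leq\frac1Nb^{k(1-p)}b^{-(k-j-1)}|P|\,.
\]
The constant $B$ does not appear here. By Lemma \ref{lem:sup_children} and \eqref{eq:jensen},
\[
\|Y_j\|_{L^p(\Gamma_k,\omega)}^p\lesssim\frac1Nb^{jp}\,b^{k(1-p)}\,b^{-(k-j)}\sum_{Q\in\mathcal G_j}|c_Q|^p|Q|\leq\frac1Nb^{-(k-j)p}\,.
\]
Take $p$th roots, sum over $j<k$, and take the $\ell^p$ norm in $k$. The result is $\lesssim1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:main}

By Lemma \ref{lem:sup}, $\mathcal S(\Omega)=\sup_i|\mu_i(\Omega)|$. Let $(\sigma^i,\omega^i)$ be the block associated with $\mu_i$, and let $N_i$ be its number of generations. Re-index so that each block occurs infinitely often.

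Choose $z_0$ and $R_0$ with $D(Q_0+z_0)\subset\{R_0<|x|<2R_0\}$, and put $Q_i\equiv\{r_ix:x\in Q_0+z_0\}$ for $i\geq1$. If $r_i\to0$ fast enough, the annuli $\{R_0r_i\leq|x|\leq2R_0r_i\}$ are disjoint, and there is a weight $w\leq1$ that satisfies the hypothesis of Lemma \ref{lem:radial} and equals $1/N_i$ on the $i$th annulus. Indeed, we may interpolate $\log w$ linearly in $\log|x|$ between the annuli. Define
\[
(\sigma,\omega)\equiv\big((\sigma^i)^{Q_i},(\omega^i)^{Q_i}\big)\ \text{ on }Q_i\,,\qquad(\sigma,\omega)\equiv(1,w)\ \text{ off }\bigcup_{i\ge1}Q_i\,.
\]
Then $\omega\leq1$, $|Q_i|_\sigma=|Q_i|$ and $|Q_i|_\omega=|Q_i|_w$. The cubes $DQ_i$ are disjoint, and on $DQ_i$ the pair is the transplant of the $i$th block.

\subsection{Doubling and the Muckenhoupt condition}
Call a cube \emph{active} if it is the transplant to some $Q_i$ of a cube of generation $k<N_i$ in the $i$th block. Fix a cube $R$. We claim that there are $C\epsilon$-flat weights $\sigma',\omega'$ and a number $a>0$, with $\sigma'\leq3a$ and $\omega'\leq a^{1-p}$, such that every cube $Q\subset3R$ with $\ell(Q)=\ell(R)$ satisfies
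\begin{equation}\label{eq:sandwich}
|(1-2\epsilon)Q|_{\sigma'}\leq|Q|_\sigma\leq|(1+2\epsilon)Q|_{\sigma'}\,,\qquad|(1-2\epsilon)Q|_{\omega'}\leq|Q|_\omega\leq|(1+2\epsilon)Q|_{\omega'}\,.
\end{equation}
For \eqref{eq:sandwich}, it suffices that on $5R$ the two pairs agree outside a family of disjoint cubes, that they give each of these cubes the same masses, and that those cubes which meet $3R$ have sidelength at most $\epsilon\ell(R)$.

Call an active cube \emph{large} if it meets $3R$ and its sidelength exceeds $\epsilon\ell(R)$. There are finitely many large cubes. If there are none, take $(\sigma',\omega')=(1,w)$ and $a=1$, with the $Q_i$ as the exceptional cubes.

Otherwise, let $P$ be a large cube of least sidelength, say of generation $k$ in block $i$. Then $5R\subset DP\subset DQ_i$. By \eqref{eq:stage}, on $DP$ the transplants of $\sigma^i_{k+1}$ and $\omega^i_{k+1}$ agree with $\sigma'\equiv b^k\tilde u$ and $\omega'\equiv\frac1{N_i}b^{k(1-p)}\tilde v$. Here $b,u,v$ belong to block $i$, and $\tilde u,\tilde v$ are tilings of $u,v$ transplanted to $P$. These weights are $C\epsilon$-flat by Proposition \ref{prop:generator}(\ref{g:flat}), and they obey the required bounds with $a=b^k$. The exceptional cubes are the active cubes of generation $k+1$ in block $i$, and none of them is large. The claim follows.

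Apply \eqref{eq:sandwich} to $R$ and to a cube $R'$ of equal sidelength whose closure meets that of $R$. Flatness within $5R$ gives
\[
|R|_\sigma\leq(1+C\epsilon)\Big(\frac{1+2\epsilon}{1-2\epsilon}\Big)^n|R'|_\sigma\,,
\]
and likewise for $\omega$. So both weights are $\tau$-doubling if $\epsilon$ is small enough. Also $E_R\sigma\lesssim a$ and $E_R\omega\lesssim a^{1-p}$, so $A_p(\sigma,\omega)\lesssim1$.

\subsection{The norm and the testing constant}
Test on $Q_i$ and let the truncations converge. Proposition \ref{prop:block} and dilation invariance give $|\mu_i(\Omega)|\lesssim\mathfrak T^{\operatorname{local}}_{T,p}(\sigma,\omega)+\|\Omega\|$. Hence
\[
\mathcal S(\Omega)\lesssim\mathfrak T^{\operatorname{local}}_{T,p}(\sigma,\omega)+\|\Omega\|\leq\mathfrak N_{T,p}(\sigma,\omega)+\|\Omega\|\,.
\]

For the upper bound, let $f$ be bounded with compact support in $\R^n\setminus\{0\}$. Write $f\sigma=F+\sum_ig_i$, where $g_i\equiv(f\sigma-E_{Q_i}(f\sigma))\one_{Q_i}$, and put $t_i\equiv E_{Q_i}(|f|\sigma)$. By H\"older's inequality, $t_i^p|Q_i|\leq\int_{Q_i}|f|^p\sigma$. So $\|F\|_p\leq\|f\|_{L^p(\sigma)}$, and since $\omega\leq1$,
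\[
\|TF\|_{L^p(\omega)}\lesssim\|\Omega\|\,\|f\|_{L^p(\sigma)}\,.
\]
Proposition \ref{prop:block}, together with the unweighted bound for the constant part of $g_i$, gives
\[
\Big\|\sum_i\one_{DQ_i}Tg_i\Big\|_{L^p(\omega)}^p=\sum_i\|Tg_i\|_{L^p(DQ_i,\omega)}^p\lesssim\big(\mathcal S(\Omega)+\|\Omega\|\big)^p\sum_i\int_{Q_i}|f|^p\sigma\,.
\]
Off $DQ_i$, \eqref{eq:smooth} gives $|Tg_i(x)|\lesssim\|\Omega\|\,t_i\,\ell(Q_i)^{n+1}|x-x_{Q_i}|^{-n-1}$. Let $\mathcal M$ be the Hardy-Littlewood maximal function. For $g\geq0$,
\[
\int g\sum_i\one_{(DQ_i)^c}|Tg_i|\,dx\lesssim\|\Omega\|\sum_it_i\int_{Q_i}\mathcal Mg\,dx\lesssim\|\Omega\|\,\|f\|_{L^p(\sigma)}\|g\|_{p'}\,.
\]
By duality and $\omega\leq1$, this controls the remaining term in $L^p(\omega)$. Lemma \ref{lem:trunc}(3) now gives $\mathfrak N_{T,p}(\sigma,\omega)\lesssim\mathcal S(\Omega)+\|\Omega\|$, and Theorem \ref{thm:main} is proved.

The pair contains at small scales each block, restricted to $Q_0$ and translated by $z_0$. By the lower bound in Proposition \ref{prop:block}, it is therefore recurrent for $\mathcal K$.

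\section{Proof of Theorem \ref{thm:stability}}\label{section:stability}

We identify $\mathcal V$ with the space of kernels $\{K_\Omega^\lambda:\Omega\in\mathcal V\}$, and write $\mathfrak N_K$ for the norm of the operator with kernel $K$. Let $\mathbb G$ be the set of invertible linear maps $A$ with $K\circ A\in\mathcal V$ for all $K\in\mathcal V$. It contains the positive dilations, and it is a group because $\mathcal V$ is finite-dimensional.

If $\Phi(x)=Ax+x_1$, then Lemma \ref{lem:trunc}(2) gives $\mathfrak N_K(\Phi_*\sigma,\Phi_*\omega)\approx\mathfrak N_{K\circ A}(\sigma,\omega)$. So $\Phi$ preserves the inequality when $A\in\mathbb G$.

For the converse, we use that every continuous $F$ on $\R^n\setminus\{0\}$ that is homogeneous of degree $-n$ satisfies
\begin{equation}\label{eq:density}
\int_{S^{n-1}}F(A\theta)\,d\theta=|\det A|^{-1}\int_{S^{n-1}}F(\theta)\,d\theta\,.
\end{equation}
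To see this, integrate $F\circ A$ over $1<|x|<R$, change variables, divide by $\log R$, and let $R\to\infty$. In particular, when $\lambda=0$, composition with $A$ preserves $\mathcal K$.

\begin{lemma}\label{lem:blowup}
If $\Phi$ preserves the two-weight inequality for $\mathcal V$, in either sense of Theorem \ref{thm:stability}, then its derivative lies in $\mathbb G$ at every point of differentiability.
\end{lemma}

\begin{proof}
The classes of pairs are translation invariant, so we may assume that the point is $0$ and that $\Phi(0)=0$. The derivative $A$ is invertible since $\Phi$ is biLipschitz. Let $(\sigma,\omega)$ be the pair constructed for $\mathcal V$ in Theorem \ref{thm:general}, or in Corollary \ref{cor:main} in the doubling case. It is recurrent, and the kernels bounded for it are exactly those of $\mathcal V$. Fix $K\in\mathcal V$. By hypothesis, $\Gamma\equiv\mathfrak N_K(\Phi_*\sigma,\Phi_*\omega)$ is finite.

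Suppose that $(\sigma,\omega)$ contains $(\sigma',\omega')$ at small scales, and put $\Phi_r(x)\equiv\Phi(rx)/r$. We have $(\eta_{\delta,R}K)(x/r)=r^s(\eta_{r\delta,rR}K)(x)$, and the norm is monotone in the measures. So for all $\delta,R$ and all $r$ as in Definition \ref{def:recurrent},
\[
\big\|(\eta_{\delta,R}K)(\Phi_r(x)-\Phi_r(y))\big\|_{\sigma',\omega'}\leq\Gamma\,.
\]
As $r\to0$, these kernels converge uniformly on compact sets to $(\eta_{\delta,R}K)(A(x-y))$. By Lemma \ref{lem:trunc}(2), $\mathfrak N_{K\circ A}(\sigma',\omega')\lesssim\Gamma$, uniformly in $(\sigma',\omega')$. Recurrence now gives $\mathfrak N_{K\circ A}(\sigma,\omega)<\infty$, and so $K\circ A\in\mathcal V$.
\end{proof}

\begin{lemma}\label{lem:compact}
The group $\mathbb G_1\equiv\{A\in\mathbb G:|\det A|=1\}$ preserves an inner product on $\R^n$.
\end{lemma}

\begin{proof}
By \eqref{eq:density} with $F=|K|^{n/s}$, the group $\mathbb G_1$ acts on $\mathcal V$ by isometries of the $L^{n/s}(S^{n-1})$ norm. Fix $K\neq0$ in $\mathcal V$. All norms on $\mathcal V$ are equivalent, so $|K(Ax)|\leq C_{K,\mathcal V}|x|^{-s}$ for all $A\in\mathbb G_1$. There is a ball on which $|K|\geq1$, and for $y$ in this ball we get $|A^{-1}y|^s\leq C_{K,\mathcal V}$. So $\mathbb G_1$ is a bounded group, and its closure is a compact group. Average the Euclidean inner product over it.
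\end{proof}

Now suppose that $\Phi$ preserves the inequality. By Lemma \ref{lem:compact}, there is an invertible linear map $S$ with $S\mathbb G_1S^{-1}\subset O(n)$. By Lemma \ref{lem:blowup} and Rademacher's theorem, the derivative of the biLipschitz map $S\circ\Phi\circ S^{-1}$ is almost everywhere a positive multiple of an orthogonal matrix. This map is therefore $1$-quasiconformal.

For $n\geq2$, every $1$-quasiconformal homeomorphism of $\R^n$ is a similarity. This is Liouville's theorem in the form of Gehring \cite{Ge} and Reshetnyak \cite{Res} when $n\geq3$, and it follows from Weyl's lemma when $n=2$. Hence $\Phi$ is affine, and its linear part lies in $\mathbb G$ by Lemma \ref{lem:blowup}. This proves Theorem \ref{thm:stability}.

Finally, if $\mathcal V$ is invariant under $O(n)$, then $\mathbb G_1\supset O(n)$. The inner product in Lemma \ref{lem:compact} is then a multiple of the Euclidean one, so $\mathbb G_1=O(n)$, and the preserving maps are exactly the similarities.

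\begin{thebibliography}{AlLuSaUr2}
\bibitem[AlLuSaUr1]{AlLuSaUr1} M. Alexis, J. L. Luna-Garcia, E. Sawyer and I. Uriarte-Tuero, \emph{Stability of weighted norm inequalities}, Rev. Mat. Iberoam. 41 (2025), 169--238.
\bibitem[AlLuSaUr2]{AlLuSaUr2} M. Alexis, J. L. Luna-Garcia, E. Sawyer and I. Uriarte-Tuero, \emph{The scalar $T1$ theorem for pairs of doubling measures fails for Riesz transforms when $p$ not $2$}, arXiv:2308.15739.
\bibitem[Bo]{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.
\bibitem[Bu]{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.
\bibitem[CoFe]{CoFe} R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.
\bibitem[CrSo]{CrSo} A. Criado and F. Soria, \emph{Muckenhoupt-Wheeden conjectures in higher dimensions}, Studia Math. 233 (2016), 25--45.
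\bibitem[Ge]{Ge} F. W. Gehring, \emph{Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. 103 (1962), 353--393.
\bibitem[Hyt]{Hyt} T. Hyt\"onen, \emph{The two-weight inequality for the Hilbert transform with general measures}, Proc. Lond. Math. Soc. 117 (2018), 483--526.
\bibitem[HyLa]{HyLa} T. Hyt\"onen and M. Lacey, \emph{The $A_p$-$A_\infty$ inequality for general Calder\'on-Zygmund operators}, Indiana Univ. Math. J. 61 (2012).
\bibitem[KaTr]{KaTr} S. Kakaroumpas and S. Treil, \emph{``Small step'' remodeling and counterexamples for weighted estimates with arbitrarily ``smooth'' weights}, Adv. Math. 376 (2021).
\bibitem[Lac]{Lac} M. Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. 163 (2014), 2821--2840.
\bibitem[LaSaShUr]{LaSaShUr} M. Lacey, E. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. 163 (2014), 2795--2820.
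\bibitem[LaSaUr]{LaSaUr} M. Lacey, E. Sawyer and I. Uriarte-Tuero, \emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. 263 (2012), 305--363.
\bibitem[LaWi]{LaWi} M. Lacey and B. Wick, \emph{Two weight inequalities for Riesz transforms: uniformly full dimension weights}, arXiv:1312.6163.
\bibitem[LiShSaWi]{LiShSaWi} J. Li, C.-Y. Shen, E. Sawyer and B. Wick, \emph{Two-weight $T1$ theorem for fractional Riesz transforms: one measure supported on a $C^{1,\mathrm{Dini}}$ curve}, arXiv:2610.16123.
\bibitem[LiTr]{LiTr} C. Liaw and S. Treil, \emph{Regularizations of general singular integral operators}, Rev. Mat. Iberoam. 29 (2013), 53--74.
\bibitem[NaVo]{NaVo} F. Nazarov and A. Volberg, \emph{The Bellman function, the two-weight Hilbert transform, and embeddings of the model spaces $K_\theta$}, J. Anal. Math. 87 (2002), 385--414.
\bibitem[Neu]{Neu} C. J. Neugebauer, \emph{Inserting $A_p$-weights}, Proc. Amer. Math. Soc. 87 (1983), 644--648.
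\bibitem[ReSc]{ReSc} M. C. Reguera and J. Scurry, \emph{On joint estimates for maximal functions and singular integrals on weighted spaces}, Proc. Amer. Math. Soc. 141 (2013), 1705--1717.
\bibitem[ReTh]{ReTh} M. C. Reguera and C. Thiele, \emph{The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. 19 (2012), 1--7.
\bibitem[Res]{Res} Yu. G. Reshetnyak, \emph{Liouville's conformal mapping theorem under minimal regularity hypotheses}, Sibirsk. Mat. Zh. 8 (1967), 835--840.
\bibitem[SaWi]{SaWi} E. Sawyer and B. Wick, \emph{Two weight $L^p$ inequalities for $\lambda$-fractional vector Riesz transforms and doubling measures}, arXiv:2211.01920.
\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\bibitem[To1]{To1} X. Tolsa, \emph{$L^2$ boundedness of the Cauchy transform implies $L^2$ boundedness of all Calder\'on-Zygmund operators associated to odd kernels}, Publ. Mat. 48 (2004), 445--479.
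\bibitem[To2]{To2} X. Tolsa, \emph{Bilipschitz maps, analytic capacity, and the Cauchy integral}, Ann. of Math. 162 (2005), 1243--1304.
\end{thebibliography}

\end{document}
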